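\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,xspace}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\efo}{\textsc{ef1}\xspace}
\newcommand{\efx}{\textsc{efx}\xspace}
\newcommand{\gmms}{\textsc{gmms}\xspace}
\newcommand{\pmms}{\textsc{pmms}\xspace}

\title{Four Birds with Three Prices: A Short Proof of\\
Simultaneous EFX, GMMS, EF1 and PMMS Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amanatidis, Markakis and Ntokos showed that, for additive valuations, one can
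compute in polynomial time an allocation of indivisible goods that is at once
$(\phi-1)$-\efx, $\frac{2}{\phi+2}$-\gmms, \efo and $\frac23$-\pmms, where
$\phi$ is the golden ratio. We give a short, self-contained proof. We view the
first phase of their algorithm as an auction with the three prices $1$, $\phi$
and $\infty$, so that its analysis comes down to one inequality, which holds by
definition. We then obtain the \gmms guarantee by reweighting the goods and
averaging once. No optimal matching and no instance reduction is needed. A brief
additional argument recovers the recent $(\phi-1)$-\gmms guarantee of
Amanatidis, Korfiati, Markakis and Santorinaios.
\end{abstract}

\section{Introduction}

When goods cannot be divided, envy cannot always be avoided, and one has to
settle for weaker forms of fairness. Envy-freeness up to one good (\efo) and up
to any good (\efx) tolerate envy that disappears when a good is taken out of the
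envied bundle. Pairwise and groupwise maximin share fairness (\pmms and \gmms)
compare an agent's bundle with what she could secure by redividing the goods of
a pair, or of a group, and choosing last. An approximation of one of these
notions generally says little about the others \citep{ABM18}. Nevertheless,
\citet{AMN20} proved that one allocation can do well on all four.

\medskip
\noindent\textbf{Contribution.}
We give a simpler proof of their theorem. We state it with the exact constants
that they prove, which their summary rounds to $0.618$, $0.553$ and $0.667$.

\begin{mainthm}
For agents with nonnegative additive valuations, one can compute in polynomial
time an allocation of all the goods that is
\begin{enumerate}[label=\textup{\roman*)},nosep]
\item $(\phi-1)$-\efx,
\item $\frac{2}{\phi+2}$-\gmms,
\item \efo, and
\item $\frac23$-\pmms.
\end{enumerate}
\end{mainthm}

We keep the plan of \citet{AMN20}: give every agent one good, give some agents
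a second good, and finish by envy cycle elimination. Up to the resolution of
ties and arbitrary choices, our algorithm even returns the same allocation as
theirs. What changes is the argument, at the two places where the earlier proofs
do most of their work (Table~\ref{tab:proofs}).

The first is the initial phase. The original proof constructs an ordering of the
agents, shows by induction that round-robin in this order reproduces a tentative
assignment, and goes on to a case analysis. The simplest later treatment that we
know, by \citet{AKMS26}, computes a matching of maximum Nash welfare, analyzes
exchanges along envy paths, and sorts the envy graph topologically; zero values
need separate care. Here each agent just buys a good of largest value per unit
of price. The inequality saying that she did so is all we need. The price she
paid determines whether she gets a second good, and the time of her purchase
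determines when.

The second is the \gmms bound. Both earlier proofs repeatedly delete agents and
goods, following \citet{ABM18}, and then count what survives in the reduced
instance. We replace this with a weighting of the goods
(Lemma~\ref{lem:weights}).

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
 & Initial phase & \gmms bound\\
\midrule
\citet{AMN20} & reordering, simulation lemma & reductions, counting\\
\citet{AKMS26} & optimal matching, envy paths & reductions, counting\\
This paper & inequality \eqref{eq:demand} & one weighted average\\
\bottomrule
\end{tabular}
\caption{\small The ingredients of the proofs. All three algorithms end with
envy cycle elimination.}
\label{tab:proofs}
\end{table}

The proof of the Main Theorem is complete at the end of
Section~\ref{sec:guarantees}. Section~\ref{sec:sharper} is a supplement. It
derives from the same lemmata the stronger factor $\phi-1$ for \gmms, which is
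due to \citet{AKMS26}.

\medskip
\noindent\textbf{Related work.}
Maximin shares and \efo were defined by \citet{Budish11}, \efx and \pmms by
\citet{CKMPSW19}, and \gmms by \citet{BBMN18}. Envy cycle elimination is due to
\citet{LMMS04}. A second proof of the $(\phi-1)$-\efx guarantee, through Nash
welfare matchings, was found by \citet{FHLSY21}, and \citet{MS23} formulated the
common completion step as a general framework. \citet{AKMV26} obtain \efo and
$(\phi-1)$-\efx by a local search that runs in pseudo-polynomial time. For \efx
alone, \citet{HV26} has now passed $\phi-1$ by a considerably longer argument.
The general implication from $\alpha$-\efx to a $10\alpha/17$ fraction of the
maximin share \citep{Qin26} is too weak to give part ii).

Our tools have well-known sources. Ascending auctions for assignment problems
are classical \citep{DGS86}. Prices, derived there from an optimal matching,
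also appear in \citet{HV26}, who builds on \citet{FHLSY21}. Weighting arguments
are standard in bin packing \citep{JDUGG74}. Finally, the classification of
bundles in Lemma~\ref{lem:shape} is implicit in the \gmms proof of
\citet{AMN20}.

\section{Preliminaries}

There is a set $N$ of $n$ agents and a set $M$ of $m$ goods. Agent $i$ has a
value $v_i(g)\ge0$ for each good $g$, and $v_i(S)=\sum_{g\in S}v_i(g)$. In
statements about running time, the values are rational numbers given in the
input. A \emph{partial allocation} is a tuple $(A_1,\dots,A_n)$ of disjoint,
possibly empty, bundles. It is an \emph{allocation} if the bundles cover $M$.
The golden ratio $\phi=(1+\sqrt5)/2$ satisfies $1+1/\phi=\phi$ and
$3/2<\phi<2$.

\subsection{Fairness Concepts}

The \emph{maximin share} $\bmu_i(k,S)$ is the maximum of $\min_r v_i(T_r)$ over
all partitions of $S$ into $k$ possibly empty parts $T_1,\dots,T_k$.

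\begin{definition}
An allocation $(A_1,\dots,A_n)$ is
\begin{enumerate}[label=\textup{\alph*)},nosep]
\item \efo if, for all $i,j$ with $A_j\ne\emptyset$, some $g\in A_j$ satisfies
$v_i(A_i)\ge v_i(A_j\setminus\{g\})$;
\item $\alpha$-\efx if $v_i(A_i)\ge\alpha\,v_i(A_j\setminus\{g\})$ for all $i,j$
and all $g\in A_j$;
\item $\alpha$-\pmms if $v_i(A_i)\ge\alpha\,\bmu_i(2,A_i\cup A_j)$ for all
$i\ne j$;
\item $\alpha$-\gmms if
$v_i(A_i)\ge\alpha\,\bmu_i\bigl(|Q|,\bigcup_{j\in Q}A_j\bigr)$ whenever
$i\in Q\subseteq N$.
\end{enumerate}
\end{definition}

If $m\le n$, giving each agent at most one good satisfies all four conditions
with $\alpha=1$. This is clear for a) and b). For c) and d), in any partition of
the goods of $k$ agents including $i$ into $k$ parts, some part misses the at
most $k-1$ goods outside $A_i$. We therefore assume that $m>n$.

\subsection{Envy Cycle Elimination}

We use one known algorithm, and include its proof.

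\begin{lemma}[\citealp{LMMS04}]\label{lem:ece}
From a partial allocation $\mathcal P$ one can compute in polynomial time an
allocation $\mathcal A$ with $v_i(A_i)\ge v_i(P_i)$ for all $i$, in which every
bundle is either a bundle of $\mathcal P$ or is \emph{enlarged}. Here $A_j$ is
called enlarged if it contains a good $g$, unallocated in $\mathcal P$, such
that $v_i(A_j\setminus\{g\})\le v_i(A_i)$ for all $i$.
\end{lemma}

\begin{proof}
Treat the unallocated goods one at a time. As long as every agent is envied,
there is a cycle of agents in which each strictly prefers the next agent's
bundle to her own; give each of them that bundle. Such a rotation lowers the
number of pairs consisting of an agent and a bundle she envies. So after at most
$n^2$ rotations some agent is unenvied, and we add the good to her bundle. No
agent's value for her own bundle ever falls. Hence a bundle that has received
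goods is enlarged, with $g$ the last good it received.
\end{proof}

\section{An Auction with Three Prices}

In Algorithm~\ref{alg:main}, a good costs $1$ at its first sale and $\phi$ at
its second, after which it is off the market. Prices only guide the agents'
choices and do not enter their values. All ties are broken arbitrarily.

\begin{algorithm}[ht]
\DontPrintSemicolon
Set $p(g)=1$ for every $g\in M$\;
\While(\tcp*[f]{auction}){some agent $i$ holds no good}{
  $i$ buys a good $g$ maximizing $v_i(g)/p(g)$ among the goods of finite price\;
  The previous holder of $g$, if any, loses it\;
  Raise $p(g)$ from $1$ to $\phi$, or from $\phi$ to $\infty$\;
}
\For(\tcp*[f]{draft}){each agent whose last purchase cost $1$, latest such
purchase first}{
  She also takes her favorite unallocated good, if any remains\;
}
Let $\mathcal P$ be the current partial allocation\;
\Return the allocation $\mathcal A$ obtained from $\mathcal P$ by
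Lemma~\ref{lem:ece}\;
\caption{Auction-and-Eliminate$(N,M)$}\label{alg:main}
\end{algorithm}

During the auction, a good that has been sold always has a holder, and nobody
holds two goods. So at most $n<m$ goods are ever sold, and a good of finite
price is always available. Each good is sold at most twice, so the auction ends
after at most $2n$ purchases. Its comparisons can be made exactly, since for
$r,s\ge0$ we have $r\le\phi s$ if and only if $r^2\le rs+s^2$. Thus the
algorithm runs in polynomial time.

\section{Fairness Guarantees of Algorithm~\ref{alg:main}}
\label{sec:guarantees}

Let $h_i$ be the good that agent $i$ bought last, let $p_i$ be the prices she
faced at that purchase, and let $q_i=p_i(h_i)\in\{1,\phi\}$ be the price she
paid. By her choice of $h_i$,
\begin{equation}\label{eq:demand}
v_i(g)\le\frac{p_i(g)}{q_i}\,v_i(h_i)
\qquad\text{whenever } p_i(g)<\infty.
\end{equation}
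We write $s_i$ for the good that $i$ takes in the draft, if there is one. Thus
$P_i$ is $\{h_i\}$ or $\{h_i,s_i\}$.

\begin{lemma}\label{lem:draft}
For every agent $i$, the following hold.
\begin{enumerate}[label=\textup{\alph*)},nosep]
\item If $g$ is unallocated in $\mathcal P$, then $v_i(g)\le v_i(P_i)/\phi$.
\item If $P_j=\{h_j,s_j\}$, then $v_i(s_j)\le v_i(h_i)$. If moreover
$v_i(h_j)>v_i(h_i)$, then $v_i(P_j)\le\phi\,v_i(P_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A good that was never sold has price $1$, so by \eqref{eq:demand} it is worth at
most $v_i(h_i)/q_i$ to $i$. This gives the first claim of b), and it gives a)
when $q_i=\phi$. When $q_i=1$, agent $i$ chose $s_i$ while $g$ was available, so
$2v_i(g)\le v_i(h_i)+v_i(s_i)$, and a) follows.

For the second claim of b), note that $q_j=1$, so $h_j$ was sold only once.
Hence $p_i(h_j)=\phi$ if $i$ made her last purchase after $j$ made hers, and
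$p_i(h_j)=1$ otherwise. By \eqref{eq:demand}, the assumption $v_i(h_j)>v_i(h_i)$
forces $p_i(h_j)=\phi$ and $q_i=1$. So $i$ came before $j$ in the draft, and
\[
v_i(h_j)+v_i(s_j)\le\phi\,v_i(h_i)+v_i(s_i)\le\phi\,v_i(P_i).\qedhere
\]
\end{proof}

Call a bundle $B$ \emph{light} for agent $i$ if $v_i(B)\le\phi\,v_i(A_i)$. The
three approximation guarantees all rest on the next statement.

\begin{lemma}\label{lem:shape}
A bundle of $\mathcal A$ that is not light for $i$ is either a singleton, or a
pair of goods each worth at most $v_i(h_i)\le v_i(A_i)$ to $i$.
\end{lemma}

\begin{proof}
By Lemmata~\ref{lem:ece} and~\ref{lem:draft}a), an enlarged bundle is worth at
most $(1+1/\phi)\,v_i(A_i)=\phi\,v_i(A_i)$, so it is light. Every other bundle
is a singleton or a pair $\{h_j,s_j\}$, to which Lemma~\ref{lem:draft}b)
applies.
\end{proof}

\begin{proposition}\label{prop:efo}
The allocation $\mathcal A$ is \efo.
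\end{proposition}

\begin{proof}
Enlarged bundles satisfy the condition by definition, and singletons trivially.
Removing $h_j$ from a pair $\{h_j,s_j\}$ leaves value
$v_i(s_j)\le v_i(h_i)\le v_i(A_i)$ for any agent $i$.
\end{proof}

\subsection{Envy-Freeness up to Any Good}

\begin{theorem}\label{thm:efx}
The allocation $\mathcal A$ is $(\phi-1)$-\efx.
\end{theorem}

\begin{proof}
For a bundle that is light for $i$, the condition holds even before a good is
removed, as $\phi-1=1/\phi$. By Lemma~\ref{lem:shape}, removing any good from
any other bundle leaves value at most $v_i(A_i)$.
\end{proof}

\subsection{Groupwise Maximin Share Fairness}

A maximin share is at most the average value of the bundles, but singletons and
pairs can make this average too large. We cap their contribution before
averaging.

\begin{lemma}\label{lem:weights}
Let $B_1,\dots,B_k$ be disjoint bundles and let $D,x\ge0$. Suppose that
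$v_i(B_1)\le D$, and that every $B_j$ with $v_i(B_j)>D$ is either a singleton,
or a pair of goods each worth at most $x$ to $i$. Then
\[
\bmu_i(k,B_1\cup\dots\cup B_k)\le\max\{D,\;x+D/2\}.
\]
\end{lemma}

\begin{proof}
Fix $d>D$. In each bundle with $v_i(B_j)>D$, mark the goods and give each the
weight $d/|B_j|$, which is $d$ or $d/2$. Give every unmarked good $g$ the weight
$v_i(g)$. Each bundle weighs at most $d$, and $B_1$ weighs less. So every
partition into $k$ parts has a part $T$ of weight less than $d$.

If $T$ has no marked good, then $v_i(T)<d$. Otherwise it has exactly one, which
comes from a pair, and its unmarked goods together are worth less than $d/2$.
Then $v_i(T)<x+d/2$. So the maximin share is below $\max\{d,\,x+d/2\}$, and we
let $d$ decrease to $D$.
\end{proof}

\begin{theorem}\label{thm:gmms}
The allocation $\mathcal A$ is $\frac{2}{\phi+2}$-\gmms.
\end{theorem}

\begin{proof}
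Let $i\in Q\subseteq N$ and $a=v_i(A_i)$. By Lemma~\ref{lem:shape}, we may apply
Lemma~\ref{lem:weights} to the bundles of $Q$ with $B_1=A_i$, $D=\phi a$ and
$x=a$. It bounds the maximin share of $i$ in this group by
$\max\{\phi,\,1+\phi/2\}\,a=\frac{\phi+2}{2}\,a$.
\end{proof}

\subsection{Pairwise Maximin Share Fairness}

\begin{theorem}\label{thm:pmms}
The allocation $\mathcal A$ is $\frac23$-\pmms.
\end{theorem}

\begin{proof}
Let $i\ne j$. If $A_j$ is a singleton, then in any partition of $A_i\cup A_j$
into two parts one part lies inside $A_i$, so
$\bmu_i(2,A_i\cup A_j)\le v_i(A_i)$. Otherwise $v_i(A_j)\le2v_i(A_i)$ by
Lemma~\ref{lem:shape}, so
$\bmu_i(2,A_i\cup A_j)\le\frac12v_i(A_i\cup A_j)\le\frac32v_i(A_i)$.
\end{proof}

Proposition~\ref{prop:efo} and Theorems~\ref{thm:efx}, \ref{thm:gmms}
and~\ref{thm:pmms} prove the Main Theorem.

\section{A Sharper Bound for GMMS}\label{sec:sharper}

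\citet{AKMS26} proved the factor $\phi-1$ for their algorithm, and noted that
their analysis also covers that of \citet{AMN20}. As they do, we now keep track
of the value of an agent's second good. Lemma~\ref{lem:weights} then replaces
their counting argument, once light pairs are removed by a familiar merging step
\citep[see, e.g.,][]{GHSSY18}.

\begin{theorem}
The allocation $\mathcal A$ is $(\phi-1)$-\gmms.
\end{theorem}

\begin{proof}
Fix $i$ and let $a=v_i(A_i)$. Suppose that some group $Q\ni i$ has
$\mu=\bmu_i\bigl(|Q|,\bigcup_{j\in Q}A_j\bigr)>\phi a$, and take a smallest such
group.

No $j\in Q\setminus\{i\}$ holds a two-good bundle that is light for $i$.
Otherwise, in a partition attaining $\mu$, choose two parts that together
contain $A_j$, merge them, and delete $A_j$. The new part is worth at least
$2\mu-\phi a\ge\mu$, so $Q\setminus\{j\}$ would be a smaller such group.

\smallskip
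\noindent\underline{Case 1 ($q_i=\phi$).}
By \eqref{eq:demand}, each pair $\{h_j,s_j\}$ is worth at most
$(1+1/\phi)\,v_i(h_i)\le\phi a$. Enlarged bundles are light too, so only
singletons can be worth more than $\phi a$. Lemma~\ref{lem:weights} with
$B_1=A_i$, $D=\phi a$ and $x=0$ gives $\mu\le\phi a$, a contradiction.

\smallskip
\noindent\underline{Case 2 ($q_i=1$).}
Let $x=v_i(h_i)$ and $y=v_i(s_i)$, with $y=0$ if the goods ran out before $i$'s
turn in the draft. Then $y\le x$ and $x+y\le a$. Every good unallocated in
$\mathcal P$ is worth at most $y$, so enlarged bundles are worth at most $a+y$.
Any other bundle held in $Q\setminus\{i\}$ is a singleton or a pair that is not
light, and by Lemma~\ref{lem:shape} the goods of such a pair are worth at most
$x$ each. Lemma~\ref{lem:weights} with $B_1=A_i$ and $D=a+y$ gives
\[
\mu\le\max\Bigl\{a+y,\;x+\frac{a+y}{2}\Bigr\}\le\frac32\,a\le\phi a,
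\]
again a contradiction.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem[Amanatidis et~al.(2018)]{ABM18}
G.~Amanatidis, G.~Birmpas, and E.~Markakis.
Comparing approximate relaxations of envy-freeness.
In \emph{IJCAI}, 2018. arXiv:1806.03114.

\bibitem[Amanatidis et~al.(2020)]{AMN20}
G.~Amanatidis, E.~Markakis, and A.~Ntokos.
Multiple birds with one stone: Beating $1/2$ for EFX and GMMS via envy cycle
elimination. \emph{Theoretical Computer Science}, 841:94--109, 2020.
arXiv:1909.07650.

\bibitem[Amanatidis et~al.(2026a)]{AKMS26}
G.~Amanatidis, A.~Korfiati, E.~Markakis, and C.~Santorinaios.
Improved approximation guarantees for groupwise maximin share fairness.
In \emph{SAGT}, 2026. arXiv:2606.04731.

\bibitem[Amanatidis et~al.(2026b)]{AKMV26}
G.~Amanatidis, A.~Korfiati, S.~Matiatos, and A.~A. Voudouris.
The more you get, the less it counts: Improved EFkX with EF1 via penalized Nash
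welfare. arXiv:2612.02868, 2026.

\bibitem[Barman et~al.(2018)]{BBMN18}
S.~Barman, A.~Biswas, S.~K. Krishnamurthy, and Y.~Narahari.
Groupwise maximin fair allocation of indivisible goods. In \emph{AAAI}, 2018.

\bibitem[Budish(2011)]{Budish11}
E.~Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from
equal incomes. \emph{Journal of Political Economy}, 119(6):1061--1103, 2011.

\bibitem[Caragiannis et~al.(2019)]{CKMPSW19}
I.~Caragiannis, D.~Kurokawa, H.~Moulin, A.~D. Procaccia, N.~Shah, and J.~Wang.
The unreasonable fairness of maximum Nash welfare.
\emph{ACM Transactions on Economics and Computation}, 7(3), 2019.

\bibitem[Demange et~al.(1986)]{DGS86}
G.~Demange, D.~Gale, and M.~Sotomayor.
Multi-item auctions. \emph{Journal of Political Economy}, 94(4):863--872, 1986.

\bibitem[Farhadi et~al.(2021)]{FHLSY21}
A.~Farhadi, M.~Hajiaghayi, M.~Latifian, M.~Seddighin, and H.~Yami.
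Almost envy-freeness, envy-rank, and Nash social welfare matchings.
In \emph{AAAI}, 2021. arXiv:2007.07027.

\bibitem[Ghodsi et~al.(2018)]{GHSSY18}
M.~Ghodsi, M.~Hajiaghayi, M.~Seddighin, S.~Seddighin, and H.~Yami.
Fair allocation of indivisible goods: Improvements and generalizations.
In \emph{EC}, 2018.

\bibitem[HV(2026)]{HV26}
Vishwa Prakash HV.
Complete $0.6477$-EFX allocations in strongly polynomial time.
arXiv:2611.41829, 2026. Also listed as \emph{$1/\sqrt2$-EFX allocations exist}.

\bibitem[Johnson et~al.(1974)]{JDUGG74}
D.~S. Johnson, A.~Demers, J.~D. Ullman, M.~R. Garey, and R.~L. Graham.
Worst-case performance bounds for simple one-dimensional packing algorithms.
\emph{SIAM Journal on Computing}, 3(4):299--325, 1974.

\bibitem[Lipton et~al.(2004)]{LMMS04}
R.~J. Lipton, E.~Markakis, E.~Mossel, and A.~Saberi.
On approximately fair allocations of indivisible goods. In \emph{EC}, 2004.

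\bibitem[Markakis and Santorinaios(2023)]{MS23}
E.~Markakis and C.~Santorinaios.
Improved EFX approximation guarantees under ordinal-based assumptions.
In \emph{AAMAS}, 2023. arXiv:2308.04860.

\bibitem[Qin(2026)]{Qin26}
Q.~Qin.
Tight maximin share guarantees of EFX and PMMS. arXiv:2608.30267, 2026.

\end{thebibliography}
\end{document}
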